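\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[right=3cm, left=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\THH}{\mathsf{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof of a splitting for higher $\THH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkova, H\"oning, Lindenstrauss, Poirier, Richter and Zakharevich showed
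that, for $a\in(p)^2$, higher topological Hochschild homology of $R/a$ with
coefficients in $R/p$ splits into that of $R$ and a Shukla homology factor.
We deduce this from one diagram of pushouts and the fact that
$\Z[x,y]/x\otimes^L_{\Z[x,y]}\Z[x,y]/y$ is an ordinary ring. The argument
applies to any regular sequence in the square of any ideal, and it recovers
$\THH^{[n]}_*(\Z/p^m;\Z/p)$ for all $n\geq 1$ and $m\geq 2$.
\end{abstract}
\maketitle

\section*{Introduction}

Maps of commutative ring spectra $R\to A\to k$ and a pointed simplicial set
$X$ determine a Loday construction $\cL^R_X(A;k)$. For $X=S^n$ this is
topological Hochschild homology of order $n$, $\THH^{[n],R}(A;k)$, and $R$
is left out of the notation when it is the sphere spectrum. The main
splitting theorem of Bobkova, H\"oning, Lindenstrauss, Poirier, Richter and
Zakharevich \cite[Theorem 7.6]{bhlprz} concerns a commutative ring $R$ and
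non zero divisors $p,a\in R$ with $(p)$ maximal and $a\in(p)^2$. It states
that for $n\geq1$
\[
\THH^{[n]}(R/a;R/p)\simeq
\THH^{[n]}(R;R/p)\wedge^L_{HR/p}\THH^{[n],R}(R/a;R/p).
\tag{$*$}
\]
Together with the calculation of $\THH^{[n]}_*(\Z;\Z/p)$ by Dundas,
Lindenstrauss and Richter \cite{dlr}, this determines
$\THH^{[n]}_*(\Z/p^m;\Z/p)$ for $m\geq 2$. Barlasov \cite{barlasov} has
used it to compute topological Andr\'e--Quillen homology of $\Z/p^m$. For
$n=1$ there are other approaches to $\Z/p^m$, due to Pirashvili
\cite{pirashvili}, Brun \cite{brun}, Angeltveit \cite{angeltveit}, and
Krause and Nikolaus \cite{kn}. We know of no proof of $(*)$ other than the
original one.

Write $k=R/p$. The hard step in \cite{bhlprz} is to show that the map of
commutative $k$-algebra spectra $k\wedge_R R/a\to k\wedge_R k$ factors
through $k$. Source and target are first identified with square-zero
extensions, using \cite[Proposition 2.1]{dlr}. The set of homotopy classes
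of maps between them is then computed from Basterra's derived
indecomposables \cite{basterra}, a connectivity estimate of Basterra and
McCarthy \cite{bm}, and a universal coefficient spectral sequence. An
induction on $n$, a splitting of higher Shukla homology and a juggling
formula complete the proof.

We obtain the factorization without classifying any maps. The element $a$
is a product $uv$ of two elements of $(p)$, so we can pass to the universal
product $xy\in P=\Z[x,y]$. There the role of $k\wedge_R k$ is played by
$P/x\wedge_P P/y\simeq\Z$. This is an ordinary ring, and the homotopy we
need comes from an equality of ring homomorphisms. A Puppe sequence then
gives $(*)$ for $n=1$, and all other cases are suspensions of this one. The
proof uses no result of \cite{bhlprz} or \cite{dlr}, and no hypothesis on
$p$.

The idea of deriving the splitting from the above factorization is due to
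the authors of \cite{bhlprz}. For $k=R/p$ a field as above, the statement
of Lemma \ref{lem:null} is the case $n=0$ of their Lemma 7.3. The cofibre
sequence in Section \ref{sec:cofibre} is due to Dundas
\cite[Lemma 7.1]{greenlees}, and it is closely related to the juggling
formula of \cite[\S3]{bhlprz}. Presenting a regular quotient by base change
from a polynomial ring is a familiar device; see for instance
\cite[\S3]{lr}. Our contribution is the proof of Lemma \ref{lem:null}, in
which the two factors of $a$ are sent to the two sides of $k\wedge_R k$,
and the resulting direct route to $(*)$.

\subsection*{Content}
Section \ref{sec:loday} fixes conventions and describes the Loday
construction as a tensor in augmented algebras. Section \ref{sec:cofibre}
contains the diagram of pushouts, and in Section \ref{sec:splitting} we
prove $(*)$, as an equivalence of augmented commutative $R/p$-algebra
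spectra (Theorem \ref{thm:main}).

Section \ref{sec:appl} is not needed for that proof. There we extend the
splitting to regular sequences (\ref{subsec:regular}), identify the Shukla
factor (\ref{subsec:shukla}), and write out the answer for $\Z/p^m$
(\ref{subsec:zpm}).

\section{The Loday construction in augmented algebras}\label{sec:loday}

We work in the $\infty$-category of commutative ring spectra, which is
presented by the commutative $S$-algebras of \cite{ekmm}. All smash
products and colimits are derived, and an undecorated $\wedge$ is over $S$.
An ordinary ring and its Eilenberg--Mac\,Lane spectrum are denoted by the
same letter. We use two foundational facts.

\begin{enumerate}
\item[(a)] The pushout of $B'\leftarrow B\to B''$ is $B'\wedge_B B''$. In
particular, $B'\wedge_B(-)$ is left adjoint to restriction along $B\to B'$.
For ordinary rings $\pi_*(B'\wedge_B B'')\cong\Tor^B_*(B',B'')$. See
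\cite[\S VII.1 and \S IV.2]{ekmm}.
\item[(b)] The category of ordinary commutative rings is equivalent to the
full subcategory of commutative ring spectra with homotopy concentrated in
degree zero \cite[Proposition 7.1.3.18]{ha}.
\end{enumerate}

Fix a commutative ring $k$, and let $\cA_k$ be the $\infty$-category of
augmented commutative $k$-algebra spectra. It has the zero object $k$ and
the coproduct $\wedge_k$. Thus a map in $\cA_k$ is \emph{null} if it
factors through $k$, the \emph{cofibre} of $B\to C$ is $k\wedge_B C$, and
the \emph{suspension} of $B$ is
\[ \Sigma_k B=k\wedge_B k. \]
If $B\to C$ is null, then forming the pushout along $B\to k\to C$ in two
steps gives
\begin{equation}\label{eq:null}
k\wedge_B C\simeq (k\wedge_B k)\wedge_k C\simeq C\wedge_k\Sigma_k B .
\end{equation}

For a pointed simplicial set $X$ and $B\in\cA_k$, let $X\odot B$ be the
realization of the simplicial object whose $q$-simplices are the coproduct
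of copies of $B$ indexed by $X_q\setminus *$. Since $X$ is the homotopy
colimit of the pointed sets $X_q$, we have
\[ \Map_{\cA_k}(X\odot B,C)\simeq\Map_*\bigl(X,\Map_{\cA_k}(B,C)\bigr). \]
Hence $X\odot(-)$ preserves coproducts, and
$(\Sigma X)\odot B\simeq X\odot\Sigma_k B$.

Let $R\to A\to k$ be maps of commutative ring spectra. By definition, the
Loday construction $\cL^R_X(A;k)$ has as its $q$-simplices the smash
product over $R$ of $k$ and of one copy of $A$ for each element of
$X_q\setminus *$. This is the coproduct in $\cA_k$ of the same number of
copies of $k\wedge_R A$, naturally in the pointed set $X_q$. So
$\cL^R_X(A;k)\simeq X\odot(k\wedge_R A)$, and therefore
\begin{equation}\label{eq:loday}
\cL^R_{\Sigma X}(A;k)\simeq X\odot\Sigma_k(k\wedge_R A).
\end{equation}
We write $\cL_X$ for $\cL^S_X$.

\section{A cofibre sequence}\label{sec:cofibre}

The following is Dundas' cofibre sequence \cite[Lemma 7.1]{greenlees},
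together with a factorization of its first map.

\begin{lem}\label{lem:cofibre}
Let $R\to A\xrightarrow{\pi}k$ be maps of commutative ring spectra. In
$\cA_k$, the object $\Sigma_k(k\wedge A)$ is the cofibre of a composite
\[
k\wedge_R A\xrightarrow{\ k\wedge_R\pi\ }k\wedge_R k\longrightarrow
\Sigma_k(k\wedge R).
\]
\end{lem}

\begin{proof}
Start with the top row and the left column of the diagram
\[
\xymatrix@C=3.2em{
k\wedge R\ar[r]\ar[d] & k\wedge A\ar[r]^{k\wedge\pi}\ar[d] &
k\wedge k\ar[r]\ar[d] & k\ar[d]\\
k\ar[r] & k\wedge_R A\ar[r]^{k\wedge_R\pi}\ar[d] & k\wedge_R k\ar[r] &
\Sigma_k(k\wedge R)\ar[d]\\
& k\ar[rr] & & \Sigma_k(k\wedge A)
}
\]
and form successive pushouts in $\cA_k$. The entries are as shown, by the
pasting law for pushouts. Indeed, the middle row consists of the cofibres
of the maps from $k\wedge R$ to the objects of the top row, and
$k\wedge_{k\wedge R}(k\wedge D)\simeq k\wedge_R D$ naturally in the
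$R$-algebra $D$. The last three columns together form a pushout of
$k\leftarrow k\wedge A\to k$, which identifies the bottom right corner.
The lower rectangle is the claim.
\end{proof}

\section{The splitting of $\THH^{[n]}(R/a;R/p)$}\label{sec:splitting}

In this section $R$ is a commutative ring, $I\subset R$ is an ideal, and
$k=R/I$. We assume that $a=uv$ is a non zero divisor with $u,v\in I$, and
we let $\pi\colon R/a\to k$ be the projection. The setting of $(*)$ is the
special case $I=(p)$: an element of $(p)^2$ has the form $p\cdot bp$.

\begin{lem}\label{lem:null}
The map $k\wedge_R\pi\colon k\wedge_R R/a\to k\wedge_R k$ is null in
$\cA_k$.
\end{lem}

\begin{proof}
All algebras, maps and homotopies in this proof are over $k$. Let
$\lambda,\rho\colon k\to k\wedge_R k$ be the inclusions of the left and the
right factor. By (a), a $k$-algebra map out of $k\wedge_R R/a$ is the same
as an $R$-algebra map out of $R/a$. Under this correspondence
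$k\wedge_R\pi$ becomes $\rho\pi$ and the null map becomes $\lambda\pi$. We
have to show that $\lambda\pi\simeq\rho\pi$ as maps of $R$-algebras.

Map $P=\Z[x,y]$ to $R$ by $x\mapsto u$ and $y\mapsto v$. Multiplication by
$xy$ is injective on $P$ and on $R$, and multiplication by $y$ is injective
on $P$ and on $P/x$. So the relevant higher $\Tor$-groups vanish, and
\begin{equation}\label{eq:tor}
R\wedge_P P/xy\simeq R/a,\qquad P/x\wedge_P P/y\simeq\Z .
\end{equation}
By the first equivalence and (a), it suffices to show that the restrictions
of $\lambda\pi$ and $\rho\pi$ to $P/xy$ are homotopic as maps of
$P$-algebras. Since $u,v\in I$, these restrictions are
\[
P/xy\to P/x\to k\xrightarrow{\lambda}k\wedge_R k
\qquad\text{and}\qquad
P/xy\to P/y\to k\xrightarrow{\rho}k\wedge_R k .
\]
Both factor through the map $P/x\wedge_P P/y\to k\wedge_R k$ which is
induced on the coproduct by $P/x\to k\wedge_R k$ and
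$P/y\to k\wedge_R k$. It is therefore enough to compare two $P$-algebra
maps
\[ P/xy\rightrightarrows P/x\wedge_P P/y\simeq\Z . \]
By (b) these are homomorphisms of ordinary $P$-algebras. They agree because
$P/xy$ is a quotient of $P$.
\end{proof}

\begin{thm}\label{thm:main}
For every pointed simplicial set $X$ there is an equivalence of augmented
commutative $k$-algebra spectra
\[
\cL_{\Sigma X}(R/a;k)\simeq
\cL_{\Sigma X}(R;k)\wedge_k\cL^R_{\Sigma X}(R/a;k).
\]
In particular, for all $n\geq1$,
\[
\THH^{[n]}(R/a;k)\simeq\THH^{[n]}(R;k)\wedge_k\THH^{[n],R}(R/a;k).
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:cofibre} and \ref{lem:null}, $\Sigma_k(k\wedge R/a)$ is
the cofibre of a null map $k\wedge_R R/a\to\Sigma_k(k\wedge R)$. So
\eqref{eq:null} gives
\[
\Sigma_k(k\wedge R/a)\simeq
\Sigma_k(k\wedge R)\wedge_k\Sigma_k(k\wedge_R R/a).
\]
Apply the coproduct preserving functor $X\odot(-)$ and use
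\eqref{eq:loday}. The second statement is the case $X=S^{n-1}$.
\end{proof}

This completes the proof of $(*)$.

\begin{rem}
The range $n\geq1$ cannot be enlarged. For $n=0$, $R=\Q[t]$, $p=t$ and
$a=t^2$, the two sides of $(*)$ have $\pi_0$ equal to $\Q[t]/t^2$ and
$\Q[t]$, respectively.
\end{rem}

\section{Applications}\label{sec:appl}

Throughout this section $I$ is an ideal in a commutative ring $R$, $k=R/I$,
and $A=R/(a_1,\dots,a_r)$ for a regular sequence $a_1,\dots,a_r$ of
elements of $I$.

\subsection{Regular sequences}\label{subsec:regular}
When $R$ is regular local with maximal ideal $I$ and all $a_i$ lie in
$I^2$, \cite[Theorem 6.1]{bhlprz} splits the homotopy groups $\THH_*(A;k)$
by means of Tate's calculation of $\Tor^A_*(k,k)$ \cite{tate}. With more
variables, the proof above gives a splitting of ring spectra, in every
order and for arbitrary $R$ and $I$.

\begin{thm}\label{thm:regular}
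If $a_1,\dots,a_r\in I^2$, then for every pointed simplicial set $X$ there
is an equivalence in $\cA_k$
\[
\cL_{\Sigma X}(A;k)\simeq\cL_{\Sigma X}(R;k)\wedge_k\cL^R_{\Sigma X}(A;k).
\]
\end{thm}

\begin{proof}
Write $a_i=\sum_{j=1}^s u_{ij}v_{ij}$ with $s\geq1$ and
$u_{ij},v_{ij}\in I$. Map $P=\Z[x_{ij},y_{ij}]$ to $R$ by
$x_{ij}\mapsto u_{ij}$ and $y_{ij}\mapsto v_{ij}$, and put
$f_i=\sum_j x_{ij}y_{ij}$. The polynomial $f_i$ has leading coefficient $1$
for any monomial order, and its variables do not occur in
$f_1,\dots,f_{i-1}$. Hence $f_1,\dots,f_r$ is a regular sequence in $P$.
Its Koszul complex resolves $P/(f_i)$, and after tensoring with $R$ it
becomes the Koszul resolution of $A$. Similarly, the $y_{ij}$ form a
regular sequence on $P$ and on $P/(x_{ij})$. In place of \eqref{eq:tor} we
get
\[
R\wedge_P P/(f_i)\simeq A,\qquad P/(x_{ij})\wedge_P P/(y_{ij})\simeq\Z .
\]
Every $f_i$ lies in both ideals $(x_{ij})$ and $(y_{ij})$, and both ideals
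map into $I$. So the proofs of Lemma \ref{lem:null} and Theorem
\ref{thm:main} apply word for word, with $P/(f_i)$, $P/(x_{ij})$ and
$P/(y_{ij})$ replacing $P/xy$, $P/x$ and $P/y$.
\end{proof}

\subsection{The Shukla factor}\label{subsec:shukla}
For a principal ideal, \cite[\S5]{bhlprz} describes the homotopy groups of
the second factor as an iterated $\Tor$-algebra. The standard relation
between Loday constructions of monoid algebras and bar constructions gives
a closed form.

\begin{prop}\label{prop:shukla}
For all $n\geq0$ there is an equivalence
$\THH^{[n],R}(A;k)\simeq k\wedge K(\Z^r,n+1)_+$ in $\cA_k$.
\end{prop}

\begin{proof}
Let $t=(t_1,\dots,t_r)$, and map $\Z[t]$ to $R$ by $t_i\mapsto a_i$ and to
$\Z$ by $t_i\mapsto0$. The Koszul complex shows that
$A\simeq R\wedge_{\Z[t]}\Z$. As the $a_i$ vanish in $k$, we obtain
\[
k\wedge_R A\simeq k\wedge_{\Z[t]}\Z\simeq k\wedge_{k[t]}k=\Sigma_k k[t].
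\]
Thus $\THH^{[n],R}(A;k)\simeq\Sigma_k^{n+1}k[t]$. The generators $1+t_i$
identify $k[t]$ with the monoid algebra $k\wedge\N^r_+$ and its usual
augmentation. The functor $M\mapsto k\wedge M_+$ from $E_\infty$-monoids to
commutative $k$-algebras is a left adjoint and sends the point to $k$. It
therefore carries the bar construction $BM$, which is the pushout of
$*\leftarrow M\to *$, to $\Sigma_k(k\wedge M_+)$. Finally,
$B\N^r\simeq K(\Z^r,1)$, so $B^{n+1}\N^r\simeq K(\Z^r,n+1)$.
\end{proof}

\begin{cor}\label{cor:closed}
If $a_1,\dots,a_r\in I^2$ and $n\geq1$, then
\[ \THH^{[n]}(A;k)\simeq\THH^{[n]}(R;k)\wedge K(\Z^r,n+1)_+ . \]
If in addition $k$ is a field, then there is an isomorphism of graded
$k$-algebras
\[
\THH^{[n]}_*(A;k)\cong\THH^{[n]}_*(R;k)\otimes_k H_*(K(\Z^r,n+1);k).
\]
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:regular}, Proposition \ref{prop:shukla} and the
K\"unneth isomorphism.
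\end{proof}

\subsection{$\THH^{[n]}_*(\Z/p^m;\Z/p)$}\label{subsec:zpm}
Let $p$ be a prime. For a generator $z$ of even degree put
$B^1(z)=\F_p[z]$ and $B^{j+1}(z)=\Tor^{B^j(z)}(\F_p,\F_p)$. By
\cite[Theorem 3.1]{dlr}, $\THH^{[n]}_*(\Z;\F_p)$ is isomorphic to
$B^n(z_{2p})\otimes B^{n+1}(z_{2p-2})$, where subscripts denote degrees.
Corollary \ref{cor:closed} for $R=\Z$, $I=(p)$ and $a_1=p^m$ then gives the
calculation of \cite[\S9.1]{bhlprz} in the following form.

\begin{cor}
For all $n\geq1$ and $m\geq2$,
\[
\THH^{[n]}_*(\Z/p^m;\F_p)\cong
B^n(z_{2p})\otimes B^{n+1}(z_{2p-2})\otimes H_*(K(\Z,n+1);\F_p).
\]
\end{cor}

The last factor was computed by Cartan \cite{cartan}. For $n=1$ it is the
Pontryagin ring of $\mathbb{C}P^\infty$, a divided power algebra on a class
of degree two.

\end{document}
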